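# Regret minimization for Steiner trees and spanning trees with interval costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the robust Steiner tree problem, each edge of a graph has an interval of possible costs, and a Steiner tree must be chosen before the true costs are known. An algorithm is $(\alpha,\beta)$-robust if its tree always costs at most $\alpha$ times the true optimum plus $\beta$ times the smallest worst-case regret of any tree. Ganesh, Maggs and Panigrahi gave a $(2755,64)$-robust algorithm and asked whether small constants are possible.

We answer this question with a deterministic polynomial time $(4+\varepsilon,6+\varepsilon)$-robust algorithm. It runs local search on a single cost vector, which lies about a third of the way up each interval. The analysis bounds a change in minimum spanning tree weight by a telescoping sum of discrete derivatives. When every vertex is a terminal, we use an idea of Weninger and Fukasawa for matroid interdiction, with derivatives bounded by small cuts, to obtain a deterministic $71/36$-approximation of the minimum regret.

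## 1 Introduction

In a *min-max regret problem*, the costs of a combinatorial optimization problem are known only to lie in given intervals. We commit to a solution first, and are then charged the difference between its cost and the cost of the best solution in hindsight [14]. The model suits network design, where one often has estimates for the cost of each link but no probability distribution.

These problems are two-round games, closely related to interdiction. Once a solution is chosen, the worst outcome is that its elements become as expensive as possible and all other elements become as cheap as possible. The chosen solution therefore acts as an interdiction set against a second player, who solves the underlying problem.

If the underlying problem can be solved exactly, then solving it at the interval midpoints gives at most twice the minimum regret [12]. This approach can fail completely if an approximation algorithm is used instead [7]. One reason is that good solutions may share very expensive edges. These edges add nothing to the regret, but they do add to the error that an approximation algorithm is allowed. Our main goal is to overcome this difficulty for Steiner trees while losing only small constants.

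### 1.1 Problem statement

An instance consists of a finite set $E$, a family $\mathcal S$ of feasible subsets of $E$, and integer vectors $0\le \ell\le u$ indexed by $E$. We write $x(S)=\sum_{e\in S}x_e$. A *scenario* is a real vector $d$ with $\ell\le d\le u$, and $\mathrm{OPT}(d)=\min\{d(S):S\in\mathcal S\}$.

For any $A$ and $S$, the difference $d(A)-d(S)$ is maximized by the scenario $d^A$ that equals $u$ on $A$ and $\ell$ elsewhere [20]. So the *regret* of $A\in\mathcal S$ is the integer

$$
R(A)=\max_d\{d(A)-\mathrm{OPT}(d)\}=\max_{S\in\mathcal S}\{u(A\setminus S)-\ell(S\setminus A)\}. \tag{1.1}
$$

The *minimum regret* is $\mathrm{MR}=\min\{R(A):A\in\mathcal S\}$. Following [7], we call an algorithm *$(\alpha,\beta)$-robust* if its output $A$ satisfies

$$
d(A)\le \alpha\cdot\mathrm{OPT}(d)+\beta\cdot\mathrm{MR}\qquad\text{for every scenario } d.
$$

When $\ell=u$ we have $\mathrm{MR}=0$, so $\alpha$ is at least the approximation ratio for the underlying problem.

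Throughout, $G=(V,E)$ is a connected graph with $n$ vertices and $m$ edges. In the *robust Steiner tree problem* we are also given at least two *terminals*. The family $\mathcal S$ consists of the trees that contain every terminal and whose leaves are all terminals. If every vertex is a terminal, this is the *min-max regret spanning tree problem*.

### 1.2 Prior work

The spanning tree problem with interval costs was studied by Kouvelis and Yu [14] and by Yaman, Karaşan and Pınar [20]. It is NP-hard [1, 2]. Even when all intervals are $[0,1]$, it has an inapproximability bound of $1153/1152$ unless P = NP [15]. The best published ratio that we know of is the ratio 2 of Kasperski and Zieliński [12].

Ganesh, Maggs and Panigrahi [7] began the study of robust algorithms for NP-hard graph problems. They gave a $(4.5,3.75)$-robust algorithm for the traveling salesman problem and a $(2755,64)$-robust algorithm for Steiner tree. They posed the open problem of finding Steiner tree constants comparable to their traveling salesman constants. A recent preprint [13] proposes a general framework in the same model. We do not use it, and our comparisons are with the guarantees of [7], which are the best that we know of.

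The Steiner tree algorithm of [7] rounds a linear program. Its separation oracle uses local search, in the style of [9], to obtain *difference approximations* of the form $c(A\setminus S)\le\gamma\, c(S\setminus A)$. Such inequalities also underlie the certified algorithms of Makarychev and Makarychev [17]. We use a difference approximation too, but apply it directly to one scenario.

For known costs, Steiner tree can be approximated within $\ln 4+\varepsilon$ [4]. We borrow three tools from that literature: restricted components [3], the fact that savings from contractions are subadditive [21], and the loss of a Steiner tree [11].

Section 4 draws on the work of Weninger and Fukasawa on matroid interdiction [19]. They write the change in minimum basis weight as a telescoping sum of discrete derivatives, and bound each derivative separately by solving an easier problem. For graphic matroids, the bound comes from the cuts separating the ends of an edge as edges are added in order of weight. They also consider the variant in which elements are forced into the basis.

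The integral formula and supermodularity in Lemma 2.2 are standard in spanning tree interdiction [16, 22]. Cuts below a weight threshold are used in [18], and continuous increases of edge weights are studied in [6].

### 1.3 Our contributions

In Section 2 we show that a difference approximation in one suitable scenario bounds the regret, for any family $\mathcal S$. We also state the telescoping bound that we need.

In Section 3 we apply that bound to forced inclusions and obtain our main result, Theorem 3.3. For every fixed $\varepsilon>0$, it gives a deterministic polynomial time algorithm that finds a Steiner tree $A$ with

$$
R(A)\le(3+\varepsilon)\,\mathrm{OPT}(\ell)+(6+\varepsilon)\,\mathrm{MR}.
$$

In particular the algorithm is $(4+\varepsilon,6+\varepsilon)$-robust, which answers the question of [7]. We also show that one minimum spanning tree computation gives a $(4,6)$-robust traveling salesman tour.

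In Section 4 we turn to spanning trees, where $\alpha=1$ is possible. We apply the telescoping bound to interdicted edges and obtain a deterministic $(1,71/36)$-robust algorithm. We do not claim that any of these constants is optimal.

## 2 Upper bounds

This section contains two general bounds. The first reduces regret minimization to a problem with known costs. The second controls how the weight of a minimum spanning tree (MST) responds to several changes made at once.

### 2.1 A single scenario

Let $T$ be a solution of minimum regret. A difference approximation bounds the cost of $A\setminus T$ by the cost of $T\setminus A$. Since $T$ has small regret against $A$, the cost of $T\setminus A$ is in turn bounded using $\ell(A\setminus T)$. This looks circular, but in the following scenario the circular terms cancel.

**Theorem 2.1.** *Let $\gamma\ge1$, $\eta\ge0$ and $c=(\gamma\ell+u)/(\gamma+1)$. Let $T\in\mathcal S$ have minimum regret. If $A\in\mathcal S$ satisfies $c(A\setminus T)\le\gamma\,c(T\setminus A)+\eta$, then*

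$$
R(A)\le(\gamma^2-1)\,\ell(T)+(\gamma+1)(\mathrm{MR}+\eta).
$$

*Proof.* By (1.1), $u(T\setminus A)\le\ell(A\setminus T)+\mathrm{MR}$. Multiplying the hypothesis by $\gamma+1$ gives

$$
\begin{aligned}
\gamma\,\ell(A\setminus T)+u(A\setminus T)
&\le\gamma^2\ell(T\setminus A)+\gamma\,u(T\setminus A)+(\gamma+1)\eta\\
&\le\gamma^2\ell(T\setminus A)+\gamma\,\ell(A\setminus T)+\gamma\,\mathrm{MR}+(\gamma+1)\eta .
\end{aligned}
$$

Cancel $\gamma\,\ell(A\setminus T)$. Then, for every scenario $d$,

$$
d(A)-d(T)\le u(A\setminus T)-\ell(T\setminus A)\le(\gamma^2-1)\,\ell(T\setminus A)+\gamma\,\mathrm{MR}+(\gamma+1)\eta .
$$

Adding $d(T)-\mathrm{OPT}(d)\le\mathrm{MR}$ completes the proof. ∎

Taking $\gamma=1$ and $\eta=0$ recovers the midpoint theorem of [12].

### 2.2 Discrete derivatives

Fix a connected multigraph. Let $F(x)$ be its MST weight under a vector $x\ge0$, and let $\kappa(J)$ be the number of components of the spanning subgraph with edge set $J$. We write $x\vee y$ and $x\wedge y$ for the coordinatewise maximum and minimum.

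**Lemma 2.2.** *For all $x,y\ge0$:*

1. *$F(x)=\int_0^\infty\big(\kappa(\{e:x_e\le t\})-1\big)\,dt$;*
2. *$F(x\vee y)+F(x\wedge y)\ge F(x)+F(y)$;*
3. *$F(x)-F(y)\le\sum_e\max\{x_e-y_e,0\}$.*

*Proof.* Kruskal's algorithm picks exactly $\kappa(\{e:x_e\le t\})-1$ edges of weight greater than $t$, which gives (1). Submodularity of the graphic rank function gives $\kappa(I\cap J)+\kappa(I\cup J)\ge\kappa(I)+\kappa(J)$. Integrating this inequality gives (2). For (3), evaluate an MST for $y$ under $x$. ∎

The next lemma compares each term of a telescoping sum with a derivative at the starting point. It applies both when edges become more expensive and when they become cheaper.

**Lemma 2.3.** *Let $x,x'\ge0$, with either $x'\ge x$ or $x'\le x$. For an edge set $X$, let $x^X$ equal $x'$ on $X$ and $x$ elsewhere. If $X$ is the disjoint union of $X_1,\dots,X_s$, then*

$$
F(x^X)-F(x)\ge\sum_{i=1}^s\big(F(x^{X_i})-F(x)\big).
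$$

*Proof.* Let $Y_i=X_1\cup\dots\cup X_i$, with $Y_0=\emptyset$. The coordinatewise maximum and minimum of $x^{Y_{i-1}}$ and $x^{X_i}$ are $x^{Y_i}$ and $x$, in some order. By Lemma 2.2(2),

$$
F(x^{Y_i})-F(x^{Y_{i-1}})\ge F(x^{X_i})-F(x).
$$

Sum over $i$. ∎

## 3 Steiner trees

By Theorem 2.1, we need a difference approximation with a small ratio $\gamma$ and a small additive error $\eta$. We first show that local search achieves a ratio close to 2. We then show that the error becomes small after polynomially many steps.

Fix an integer $r\ge1$, and put

$$
k=2^r,\qquad \gamma=2+\frac2r,\qquad c=\frac{\gamma\ell+u}{\gamma+1}.
$$

For $U\subseteq V$, let $\mathrm{st}(U)$ be the minimum $c$-cost of a tree containing $U$. For fixed $k$ and $|U|\le k$, such a tree can be found in polynomial time [5].

### 3.1 Local search

A *move* from a Steiner tree $A$ is specified by a set $U$ of at most $k$ vertices of $A$ and by at most $k-1$ paths in $A$. It deletes the edges of those paths and adds a cheapest tree containing $U$. The move is *valid* if the terminals are still connected, in which case we prune the result to a Steiner tree $A'$.

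Let $\mathrm{gain}(A)$ be the largest value of $c(A)-c(A')$ over all valid moves. The empty move shows that $\mathrm{gain}(A)\ge0$. A path in $A$ is determined by its ends, so there are $n^{O(k)}$ moves.

We use the following theorem of Borchers and Du. A family of sets *connects* $Y$ if it forms a connected hypergraph on $Y$.

**Lemma 3.1** ([3]). *Let $Q$ be a tree with nonnegative edge costs $c$, and let $Y$ be a nonempty set of its vertices. There is a family of subsets of $Y$, each of size at most $2^r$, that connects $Y$ and whose minimal spanning subtrees in $Q$ have total cost at most $(1+1/r)\,c(Q)$.*

To compare $A$ with another tree $T$, we treat all their common vertices as terminals. At least half the cost of $A\setminus T$ then lies on a spanning tree of these vertices. Forcing in the pieces of $T\setminus A$ saves all of that cost, and each discrete derivative of this saving corresponds to a move.

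**Theorem 3.2.** *For any two Steiner trees $A$ and $T$,*

$$
c(A\setminus T)\le\gamma\,c(T\setminus A)+2n\cdot\mathrm{gain}(A).
$$

*Proof.* Let $W$ be the set of vertices that lie in both $A$ and $T$. It contains the terminals, and hence all leaves of $A$. Root $A$ at a terminal.

A *branch vertex* is a vertex of $A$ outside $W$ with degree at least 3. Split $A$ into paths by cutting it at $W$ and at the branch vertices, and call these paths *segments*. An edge of $A\cap T$ has both ends in $W$, so it forms a segment by itself. We call such a segment *shared*. All other segments are edge-disjoint from $T$.

Each branch vertex has at least two segments leading down from it. Put a cheapest one into a set $\Lambda$, and let $D$ be the set of segments outside $\Lambda$. For $P\in D$, define $\omega(P)=0$ if $P$ is shared and $\omega(P)=c(P)$ otherwise.

Each segment of $\Lambda$ can be charged to another downward segment at the same branch vertex. That segment belongs to $D$, is not shared, and costs at least as much. No segment is charged twice. Therefore

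$$
c(A\setminus T)=c(\Lambda)+\omega(D)\le2\,\omega(D). \tag{3.1}
$$

The segments of $\Lambda$ join up into vertex-disjoint downward paths. Each of these paths contains exactly one vertex of $W$, namely its lower end, and every branch vertex lies on one of them. Contracting these paths gives a tree $N$ with vertex set $W$ whose edges are the segments in $D$.

Next, apply Lemma 3.1 to each component $Q$ of the forest $T\setminus A$, with $Y=V(Q)\cap W$. Let $\mathcal U$ be the union of the resulting families. Then

$$
\sum_{U\in\mathcal U}\mathrm{st}(U)\le(1+1/r)\,c(T\setminus A). \tag{3.2}
$$

A path in $T$ between two vertices of $W$ consists of shared edges and of subpaths in $T\setminus A$ with both ends in $W$. So $\mathcal U$ and the shared edges together connect $W$. By discarding redundant sets, we may assume that $|\mathcal U|\le n-1$.

For each $U\in\mathcal U$, add to $N$ a star $X_U$ of $|U|-1$ new edges spanning $U$. Let $x$ equal $\omega$ on $N$ and $1+\omega(D)$ on the new edges. Let $x'$ agree with $x$ on $N$ and be zero on the new edges.

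In this multigraph $F(x)=\omega(D)$. Also $F(x')=0$, because the stars and the shared edges connect $W$. Lemma 2.3 now gives

$$
\omega(D)\le\sum_{U\in\mathcal U}\big(F(x)-F(x^{X_U})\big). \tag{3.3}
$$

We claim that each term of this sum is at most $\mathrm{gain}(A)+\mathrm{st}(U)$. An MST for $x^{X_U}$ uses only edges of $N$ and $X_U$. It therefore omits a set $D_U$ of at most $|U|-1$ edges of $N$, and

$$
\omega(D_U)=F(x)-F(x^{X_U}).
$$

Consider the move that deletes the segments in $D_U$ and adds a cheapest tree containing $U$. It keeps $\Lambda$, and $(N\setminus D_U)\cup X_U$ is connected, so the vertices of $W$ remain connected. The move is thus valid, and it reduces the cost by at least $\omega(D_U)-\mathrm{st}(U)$. This proves the claim.

By the claim, (3.2) and (3.3),

$$
\omega(D)\le n\cdot\mathrm{gain}(A)+(1+1/r)\,c(T\setminus A).
$$

The theorem follows from (3.1). ∎

### 3.2 The algorithm

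Running local search until it stops might take exponential time. Stopping when the gain is small relative to $c(A)$ is not sufficient either, since $c(A)$ can be far larger than both $\mathrm{OPT}(\ell)$ and $\mathrm{MR}$. Instead, we make a fixed number of best moves and return the tree at which the gain was smallest. No estimate of $\mathrm{MR}$ is needed.

Fix $0<\theta<1$, and put

$$
K=2n(\gamma+1),\qquad i_1=\lceil K\ln(1+u(E))\rceil,\qquad i_2=\lceil K/\theta\rceil .
$$

> **Algorithm 1: Robust Steiner tree.**
> 1. Let $A_0$ be any Steiner tree.
> 2. For $i=0,\dots,i_1+i_2-1$, obtain $A_{i+1}$ from $A_i$ by a move of maximum gain.
> 3. Output a tree $A_i$, with $0\le i<i_1+i_2$, that minimizes $\mathrm{gain}(A_i)$.

**Theorem 3.3.** *For every $\varepsilon>0$ there are constants $r$ and $\theta$ such that Algorithm 1 runs in polynomial time and outputs a Steiner tree $A$ with*

$$
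R(A)\le(3+\varepsilon)\,\mathrm{OPT}(\ell)+(6+\varepsilon)\,\mathrm{MR}.
$$

*In particular, the algorithm is $(4+\varepsilon,6+\varepsilon)$-robust.*

*Proof.* The number of iterations is polynomial in the input size, and each iteration examines $n^{O(k)}$ moves.

Let $T$ be a Steiner tree of minimum regret, and put $B=(\gamma^2-1)\,\ell(T)+(\gamma+1)\,\mathrm{MR}$. Theorems 2.1 and 3.2 give

$$
R(A_i)\le B+K\cdot\mathrm{gain}(A_i)\qquad\text{for all } i. \tag{3.4}
$$

Let $z_i=c(A_i)-\mathrm{OPT}(c)\ge0$, so that $\mathrm{gain}(A_i)=z_i-z_{i+1}$. Since $c$ is a scenario, $z_i\le R(A_i)$. Hence (3.4) implies

$$
z_{i+1}-B\le(1-1/K)(z_i-B).
$$

As $z_0\le u(E)$, we obtain $z_{i_1}\le B+1$.

The gains in the last $i_2$ iterations therefore sum to at most $B+1$. One of them is at most $\theta(B+1)/K$, so by (3.4) the output satisfies

$$
R(A)\le B+\theta(B+1).
$$

If $B=0$, then $R(A)=0$ because $R(A)$ is an integer. Otherwise $B\ge1$, because $\ell(T)$ and $\mathrm{MR}$ are integers. In both cases $R(A)\le(1+2\theta)B$.

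Both $\gamma^2-1$ and $\gamma+1$ tend to 3 as $r$ grows. For large $r$ and small $\theta$ we thus have

$$
R(A)\le(3+\varepsilon/2)\big(\ell(T)+\mathrm{MR}\big). \tag{3.5}
$$

Since $\ell$ is a scenario, $\ell(T)\le\mathrm{OPT}(\ell)+\mathrm{MR}$, which gives the stated bound. Robustness follows because $\mathrm{OPT}(\ell)\le\mathrm{OPT}(d)$ for every scenario $d$. ∎

Inequality (3.5) also gives the following.

**Corollary 3.4.** *If $\ell=0$, then the minimum regret Steiner tree can be approximated within $3+\varepsilon$.*

The exponent of the running time grows as $\varepsilon$ decreases. However, the choice $r=1$ needs only shortest paths, and the same proof shows that it is already $(16+\varepsilon,20+\varepsilon)$-robust.

### 3.3 Adaptation for the traveling salesman problem

As in [7], a *tour* is a closed walk that visits every vertex. Its edges are paid for with multiplicity, and regret is defined by the first expression in (1.1). It is shown in [7] that doubling an MST for the midpoint scenario gives no constant guarantee. A different scenario repairs this.

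**Proposition 3.5.** *Let $H$ be an MST for $(2\ell+u)/3$. The tour that traverses every edge of $H$ twice is $(4,6)$-robust.*

*Proof.* Let $H^*$ be a spanning tree contained in a tour of minimum regret. Then $d(H^*)\le\mathrm{OPT}(d)+\mathrm{MR}$ for every scenario $d$.

In the scenario that equals $\ell$ on $H$ and $u$ elsewhere, the optimal tour costs at most $2\ell(H)$. Hence

$$
u(H^*\setminus H)\le2\ell(H\setminus H^*)+\ell(H\cap H^*)+\mathrm{MR}.
$$

The choice of $H$ gives $(2\ell+u)(H\setminus H^*)\le(2\ell+u)(H^*\setminus H)$. Adding these inequalities and cancelling,

$$
u(H\setminus H^*)\le2\ell(H^*\setminus H)+\ell(H\cap H^*)+\mathrm{MR}.
$$

So $d(H)\le2d(H^*)+\mathrm{MR}\le2\,\mathrm{OPT}(d)+3\,\mathrm{MR}$ for every scenario $d$. Doubling gives the result. ∎

Compared with [7], this has a smaller $\alpha$ and a larger $\beta$.

## 4 Spanning trees

We now assume that every vertex is a terminal, so that $R(T)=u(T)-F(d^T)$. Theorem 2.1 gives only the ratio 2 here. To do better, we choose a tree that is also a good interdiction set, meaning that raising its edges makes the second player's MST expensive. We first reduce to an interdiction problem, then bound a discrete derivative using small cuts, and finally use the bound to analyze a greedy algorithm.

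### 4.1 Reduction to interdiction

Put $\mu=36/71$, and let $p$ maximize $F(x)-\mu\,x(E)$ over $\ell\le x\le u$. Since $F$ is a minimum of linear functions, this is a linear program. An MST computation separates its constraints, so $p$ can be found in polynomial time [10].

For $X\subseteq E$, let $p^X$ equal $u$ on $X$ and $p$ elsewhere. Define

$$
g(X)=F(p^X)-F(p),\qquad q=u-p,\qquad w=u+\ell-p .
$$

Thus $g(X)$ is the increase in MST weight from interdicting $X$. It is monotone, and by Lemma 2.3 it is superadditive on disjoint sets. For a spanning tree $T$, define

$$
\Psi(T)=u(T)-F(p)+\sum_{e\notin T}(p_e-\ell_e).
$$

Note that $\Psi(T)-w(T)$ does not depend on $T$.

**Lemma 4.1.** *Every spanning tree $T$ satisfies*

$$
R(T)\le\Psi(T)-g(T)\qquad\text{and}\qquad\Psi(T)-\frac{6g(T)-2q(T)}{36}\le\frac{71}{36}\,R(T).
$$

*Proof.* Put $y=\sum_{e\notin T}(p_e-\ell_e)$. Lemma 2.2(3) gives $F(p^T)-F(d^T)\le y$, which is the first inequality.

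For the second, note that $p\vee d^T=p^T$ and $p(E)-(p\wedge d^T)(E)=y$. By Lemma 2.2(2) and the optimality of $p$,

$$
F(p^T)-F(d^T)\ge F(p)-F(p\wedge d^T)\ge\mu y .
$$

Therefore $R(T)\ge\Psi(T)-g(T)-(1-\mu)y$. Also $F(p)\le p(T)$, so $y\le\Psi(T)-q(T)$. Combining these two bounds and dividing by $\mu$ gives

$$
\frac{71}{36}R(T)\ge\Psi(T)-\frac{71}{36}g(T)+\frac{35}{36}q(T).
$$

It remains to show that $65\,g(T)\le33\,q(T)$. The optimality of $p$ gives $g(T)\le\mu\,q(T)$, and $65\cdot36<33\cdot71$. ∎

### 4.2 Bounding the discrete derivative

For $t\ge0$ and $X\subseteq E$, put

$$
E_t=\{e\in E:p_e\le t\},\qquad X_t=\{e\in X:p_e\le t<u_e\}.
$$

The edges of weight at most $t$ under $p^X$ are exactly those in $E_t\setminus X_t$. Using Lemma 2.2(1),

$$
g(X)=\int_0^\infty\big(\kappa(E_t\setminus X_t)-\kappa(E_t)\big)\,dt,\qquad q(X)=\int_0^\infty|X_t|\,dt. \tag{4.1}
$$

Call the components of $(V,E_t\setminus X_t)$ the *pieces* of $X$ at level $t$. Let $\partial_tS$ be the set of edges of $E_t$ with exactly one end in $S$. The boundary of a piece certifies that an edge cannot be replaced before level $t$.

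**Lemma 4.2.** *Let $S$ be a piece of $X$ at level $t$, let $C=\partial_tS$, and let $f\in C$. Then $C\subseteq X_t$, $g(C)\ge t-p_f$, and $|C|\ge2$.*

*Proof.* The inclusion holds because $S$ is a component of $(V,E_t\setminus X_t)$. For $p_f\le s\le t$, we have $C_s=\partial_sS$, and this cut contains $f$. Deleting it from $E_s$ increases the number of components, so (4.1) gives $g(C)\ge t-p_f$.

Suppose that $C=\{f\}$. Choose $t'$ with $t<t'\le u_f$ such that $E_s=E_t$ for $t\le s<t'$. Then $f$ is a bridge of $(V,E_s)$ for all $p_f\le s<t'$. Raising $p_f$ to $t'$ increases $F(p)$ by $t'-p_f>0$. Since $\mu<1$, this contradicts the optimality of $p$. ∎

We measure the supply of small cuts in $X$ by a potential. Let $\varphi(j)=\max\{6-j,0\}$, and define

$$
\Pi(X)=\int_0^\infty\Big(\sum_S\varphi(|\partial_tS|)-6\,\kappa(E_t)\Big)\,dt,
$$

where $S$ ranges over the pieces of $X$ at level $t$. The integrand vanishes whenever $X_t=\emptyset$, so $\Pi$ is finite and $\Pi(\emptyset)=0$.

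We have $\varphi(j)\ge6-j$, and the boundary sizes of the pieces at level $t$ sum to at most $2|X_t|$. Hence (4.1) gives

$$
\Pi(X)\ge6g(X)-2q(X). \tag{4.2}
$$

Finally, let $\rho(X)=\max\{g(C)/|C|:C\subseteq X,\ 1\le|C|\le5\}$, with $\rho(\emptyset)=0$.

**Lemma 4.3.** *For all $Y\subseteq X$, we have $\Pi(X)-\Pi(X\setminus Y)\le18\,\rho(X)\,|Y|$.*

*Proof.* Since $\rho$ is monotone, by telescoping it suffices to treat $Y=\{f\}$. Write $\rho=\rho(X)$.

Removing $f$ from $X$ changes the integrand at level $t$ only if $f\in X_t$ joins two different pieces. Let their boundary sizes be $j\le j'$. By Lemma 4.2, $j\ge2$. The two pieces merge into one with boundary size at most $j+j'-2$, and the other pieces are unchanged. So the integrand decreases by at most

$$
\sigma=\varphi(j)+\varphi(j')-\varphi(j+j'-2).
$$

If $j'\le6$, then $\sigma\le(6-j)+(6-j')-(8-j-j')=4$. If $j'>6$, then $\sigma\le\varphi(j)\le4$. We also have $\sigma\le2\varphi(j)$, so $\sigma\le2$ when $j=5$ and $\sigma\le0$ when $j\ge6$.

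If $j\le5$, then Lemma 4.2 gives $t-p_f\le j\rho$. The decrease at level $t$ is therefore

- at most $4$ when $0\le t-p_f\le4\rho$,
- at most $2$ when $4\rho<t-p_f\le5\rho$, and
- at most $0$ otherwise.

Integrating gives $18\rho$. ∎

### 4.3 Greedy algorithm

For a forest $A$, let $h(A)$ be the minimum $w$-weight of a spanning tree containing $A$. A *candidate* for $A$ is a set $C\subseteq E\setminus A$ with $1\le|C|\le5$ such that $A\cup C$ is a forest. Its *profit* is

$$
g(C)-\big(h(A\cup C)-h(A)\big).
$$

> **Algorithm 2: Robust spanning tree.**
> 1. Compute $p$, and set $A=\emptyset$.
> 2. While some candidate has positive profit, add to $A$ a candidate $C$ that maximizes profit divided by $|C|$.
> 3. Output a spanning tree $\hat T\supseteq A$ with $w(\hat T)=h(A)$.

There are at most $n-1$ iterations, and each uses $O(m^5)$ MST computations.

The analysis maintains a comparison tree $T\supseteq A$, whose *excess* is $\mathrm{ex}(T,A)=w(T)-h(A)\ge0$. We use Greene's multiple exchange theorem [8], stated here for spanning trees $T_1$ and $T_2$. For every $Y\subseteq T_1\setminus T_2$, there is a set $Z\subseteq T_2\setminus T_1$ such that $(T_1\setminus Y)\cup Z$ and $(T_2\setminus Z)\cup Y$ are both spanning trees.

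**Lemma 4.4.** *Let $T$ be a spanning tree containing $A$, and let $C$ be a candidate for $A$.*

1. *There is a spanning tree $T'\supseteq A\cup C$ with $\mathrm{ex}(T',A\cup C)\le\mathrm{ex}(T,A)$ such that $T'\setminus(A\cup C)$ contains all but at most $|C|$ edges of $T\setminus A$.*
2. *If $C\subseteq T$, there is a spanning tree $T'\supseteq T\setminus C$ with $\mathrm{ex}(T',A)\le\mathrm{ex}(T,A)-\big(h(A\cup C)-h(A)\big)$.*

*Proof.* For (1), let $S$ attain $h(A\cup C)$. Exchange $Y=C\setminus T$ for a set $Z\subseteq T\setminus S$. This gives the spanning trees

$$
T'=(T\setminus Z)\cup Y\supseteq A\cup C\qquad\text{and}\qquad S'=(S\setminus Y)\cup Z\supseteq A.
$$

Then $w(T')-w(S)=w(T)-w(S')\le w(T)-h(A)$. The edges of $T\setminus A$ that are missing from $T'\setminus(A\cup C)$ are those in $Z\cup(C\cap T)$, and there are $|C|$ of them.

For (2), let $S$ attain $h(A)$. Exchange $Y=C\setminus S$ for a set $Z\subseteq S\setminus T$. This gives the spanning trees

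$$
T'=(T\setminus Y)\cup Z\qquad\text{and}\qquad S'=(S\setminus Z)\cup Y\supseteq A\cup C.
$$

Then $w(T')=w(T)+w(S)-w(S')\le w(T)+h(A)-h(A\cup C)$. ∎

**Theorem 4.5.** *Algorithm 2 outputs a spanning tree $\hat T$ with $R(\hat T)\le\frac{71}{36}\,\mathrm{MR}$.*

*Proof.* For each forest $A$ reached by the algorithm, let $\Gamma(A)\ge0$ be the total profit of the candidates added after that point. We claim that for every spanning tree $T\supseteq A$ and every $X\subseteq T\setminus A$,

$$
\Pi(X)\le36\big(\Gamma(A)+\mathrm{ex}(T,A)\big). \tag{4.3}
$$

We use induction on $|X|$ plus the number of remaining iterations. Write $\rho=\rho(X)$. If $\rho=0$, then Lemma 4.3 with $Y=X$ gives $\Pi(X)\le0$, and the claim holds.

Otherwise, let $C^*\subseteq X$ attain $\rho$. This set is a candidate for $A$. Put $\lambda=h(A\cup C^*)-h(A)$. There are two cases.

*Case 1: $\lambda\ge\rho|C^*|/2$.* Take $T'$ from Lemma 4.4(2) applied to $C^*$, and put $X'=X\setminus C^*\subseteq T'\setminus A$. By Lemma 4.3 and the induction hypothesis,

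$$
\Pi(X)\le\Pi(X')+18\rho|C^*|\le36\big(\Gamma(A)+\mathrm{ex}(T,A)-\lambda\big)+36\lambda .
$$

*Case 2: $\lambda<\rho|C^*|/2$.* Now $C^*$ has profit greater than $\rho|C^*|/2$. So the algorithm performs another iteration, and adds a candidate $C$ with profit $\nu>\rho|C|/2$.

Take $T'$ from Lemma 4.4(1), and put $X'=X\cap\big(T'\setminus(A\cup C)\big)$. Then $|X\setminus X'|\le|C|$. By Lemma 4.3 and the induction hypothesis,

$$
\Pi(X)\le\Pi(X')+18\rho|C|\le36\big(\Gamma(A\cup C)+\mathrm{ex}(T,A)\big)+36\nu .
$$

Since $\Gamma(A)=\nu+\Gamma(A\cup C)$, this proves (4.3).

Let $C_1,\dots,C_s$ be the candidates added by the algorithm. They are disjoint subsets of $\hat T$, so $g(\hat T)\ge\sum_i g(C_i)$. Summing their profits gives

$$
w(\hat T)-g(\hat T)\le h(\emptyset)-\Gamma(\emptyset).
$$

Let $T$ have minimum regret. By (4.3) with $A=\emptyset$ and $X=T$, the right side is at most $w(T)-\Pi(T)/36$. Since $\Psi-w$ is constant on spanning trees, Lemma 4.1 and (4.2) give

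$$
R(\hat T)\le\Psi(\hat T)-g(\hat T)\le\Psi(T)-\frac{6g(T)-2q(T)}{36}\le\frac{71}{36}\,\mathrm{MR}.
$$

This completes the proof. ∎

## 5 Conclusion

We have reduced the constants for robust Steiner tree from $(2755,64)$ to $(4+\varepsilon,6+\varepsilon)$, using local search in a single scenario. The same treatment of discrete derivatives gives a deterministic $71/36$-approximation for min-max regret spanning tree.

Several questions remain. By Theorem 2.1, a difference approximation for Steiner tree with ratio below 2 would give $\alpha<4$, and ratio $\ln4+\varepsilon$ would give $\alpha<2$. We do not know whether either exists. A constant difference approximation for Steiner forest would likewise give a robust algorithm for that problem. For spanning trees, the best possible ratio lies between $1153/1152$ and $71/36$ unless P = NP, and we have not determined it.
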